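\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\udm}{u_{d,m}}
\newcommand{\dep}{d_{\varepsilon}}
\newcommand{\mep}{m_{\varepsilon}}
\newcommand{\uep}{u_{\varepsilon}}

\title[Ratio of species and resources]
{A short proof of the unboundedness of the ratio of species and resources
for the diffusive logistic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ni asked how large the total population of the stationary diffusive logistic
equation can be relative to the total resources. Inoue and Kuto proved that the
ratio is unbounded on a ball of dimension at least two, with a logarithmic lower
bound, by constructing sub-solutions. This paper derives the same bound from one
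integration by parts and an elementary inequality in one variable. The idea is
that the ratio controls the Dirichlet integral of $\log u$, while concentrated
resources force $\log u$ to have a large oscillation.
\end{abstract}

\maketitle

\section{Introduction}

We study positive solutions of the Neumann problem
\begin{equation}\label{eq}
  \begin{cases}
    d\,\Delta u+u(m(x)-u)=0 &\text{in}\;\;\Omega,\\
    \partial_\nu u=0 &\text{on}\;\;\partial\Omega
  \end{cases}
\end{equation}
on a smooth bounded domain $\Omega\subset\R^n$. Here $d>0$, and $m$ lies in the
set $L^\infty_+(\Omega)$ of bounded nonnegative measurable functions that do not
vanish almost everywhere. In ecological terms, $u$ is the equilibrium density of
a species that diffuses at rate $d$ in a closed habitat and lives on resources of
density $m$. The problem is well posed by the work of Cantrell and Cosner.

\begin{proposition}[\cite{CC,CCbook}]\label{prop1}
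Let $d>0$ and $m\in L^\infty_+(\Omega)$. Then \eqref{eq} has exactly one positive
solution $\udm$, and $\udm\in W^{2,p}(\Omega)$ for all finite $p$.
\end{proposition}

In particular $\udm\in C^1(\overline\Omega)$, and $\udm>0$ on $\overline\Omega$ by
Hopf's lemma. Lou \cite{Lou} observed that $u=\udm$ satisfies
\begin{equation}\label{lou}
  \|u\|_{L^1(\Omega)}-\|m\|_{L^1(\Omega)}=d\int_\Omega|\nabla\log u|^2,
\end{equation}
so that the total population is never smaller than the total resources. Ni asked
for the supremum of their ratio over all $d$ and $m$, and conjectured the value $3$
for an interval. Bai, He and Li \cite{BHL} proved this conjecture. In higher
dimensions the answer is different. We write $B^n_r$ for the open ball in $\R^n$
with center $0$ and radius $r$.

\begin{theorem}[Inoue and Kuto {\cite[Theorem 1.1]{IK}}]\label{thm1}
Let $n\ge2$ and $\Omega=B^n_1$. Then
\[
  \sup_{d>0,\ m\in L^\infty_+(B^n_1)}
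  \frac{\|\udm\|_{L^1(B^n_1)}}{\|m\|_{L^1(B^n_1)}}=\infty .
\]
\end{theorem}

Their main result is a quantitative form of this statement
(Theorem \ref{thm2} below). To prove it, they join the profiles
$\e^{-n}\exp(-|x|^n/\e^n)$ and $e^{-1}|x|^{-n}$, verify a differential inequality
on each piece for a suitable range of two parameters, and apply the existence
theorem for weak sub- and super-solutions. Heo and Kim \cite{HK} extended
Theorem \ref{thm1} to all smooth bounded domains, and Inoue \cite{I} treated the
Dirichlet problem. Both papers also construct sub-solutions.

The purpose of this paper is to prove Theorems \ref{thm1} and \ref{thm2} without
any comparison function. We keep the family $(d,m)$ of \cite{IK}, but use the size
of the right-hand side of \eqref{lou} and not just its sign. When the resources
fill a ball of radius $\e$, the solution is at least of order $\e^{-n}$ somewhere
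at distance about $\e$ from the center. Unless the population is already large,
$\log u$ must then fall by about $n|\log\e|$ on the way to the boundary, and this
makes the integral in \eqref{lou} large.

The tools are classical. We use Picone's identity (see, e.g., \cite{AH}), which
contains \eqref{lou}, and the usual estimate for the capacity of an annulus.
Controlling $\nabla\log u$ by the test function $\varphi^2/u$ is familiar from
Moser \cite{Moser}, and a rescaled test function supported in the resource ball is
used in \cite{I} to bound a principal eigenvalue. Only their combination for the
present problem appears to be new.

Section 2 contains the proofs of the two theorems. In Section 3 we comment on the
role of the dimension and adapt the argument to general domains.

\section{Lower bound for the population by the oscillation of $\log u$}

We begin with Picone's identity for \eqref{eq}. The case $\varphi\equiv1$ is
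\eqref{lou}.

\begin{proposition}\label{prop2}
For $u=\udm$ and every $\varphi\in C^1(\overline\Omega)$,
\begin{equation}\label{picone}
  \int_\Omega(u-m)\varphi^2+d\int_\Omega|\nabla\varphi|^2
  =d\int_\Omega|\varphi\nabla\log u-\nabla\varphi|^2\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq} by $\varphi^2/u$ and integrate by parts to get
\[
  \int_\Omega(u-m)\varphi^2
  =d\int_\Omega\bigl(\varphi^2|\nabla\log u|^2
    -2\varphi\nabla\varphi\cdot\nabla\log u\bigr).
\]
Then complete the square.
\end{proof}

For $0<\e<1$, let $\mep=\e^{-n}$ on $\overline{B^n_\e}$ and $\mep=0$ elsewhere, so
that $\|\mep\|_{L^1}=|B^n_1|$. We now state the quantitative result.

\begin{theorem}[{\cite[Theorem 2.2]{IK}}]\label{thm2}
For each $n\ge2$ there are constants $c_1,c_2>0$, depending only on $n$, with the
following property. For every $0<\e<1$, the positive solution $\uep$ of \eqref{eq}
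with $\Omega=B^n_1$, $m=\mep$ and $d=\dep:=c_1/\e^{n-2}$ satisfies
\begin{equation}\label{main}
  I:=\frac{\|\uep\|_{L^1(\Omega)}}{\|\mep\|_{L^1(\Omega)}}
  \ge c_2\Bigl(1-\frac1e+\frac ne\,|\log\e|\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Fix a nonzero radial function $\varphi\in C^1(\R^n)$ supported in
$\{1/2\le|x|\le1\}$, and put
\[
  c_1:=\frac{\int\varphi^2}{2\int|\nabla\varphi|^2},\qquad
  K:=\frac{2^{n-2}}{nc_1},\qquad c_2:=\frac1{K+4}.
\]
By uniqueness $\uep$ is radial, so we may write $\log\uep(x)=v(r)$ with $r=|x|$.
In polar coordinates, \eqref{lou} reads
\begin{equation}\label{energy}
  I=1+n\dep\int_0^1v'(r)^2\,r^{n-1}\,dr\ge1 .
\end{equation}

We first find a large and a small value of $\uep$. The function
$\varphi_\e(x):=\varphi(x/\e)$ is supported in $\{\e/2\le|x|\le\e\}$, where
$\mep=\e^{-n}$. By the choice of $c_1$, it satisfies
$\dep\int|\nabla\varphi_\e|^2=\frac12\e^{-n}\int\varphi_\e^2$. Hence
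\eqref{picone} gives
\begin{equation}\label{large}
  \int_\Omega\uep\,\varphi_\e^2\ge\frac1{2\e^n}\int_\Omega\varphi_\e^2 ,
\end{equation}
and so $\uep\ge1/(2\e^n)$ at some radius $a\in[\e/2,\e]$. On the other hand,
$\int_\Omega\uep=I\,|B^n_1|$ and the shell $\{1/2\le|x|\le1\}$ has volume at least
$|B^n_1|/2$. So $\uep\le2I$ at some radius $b\in[1/2,1]$. Therefore
\begin{equation}\label{osc}
  n|\log\e|-\log(4I)\le v(a)-v(b)\le\int_{\e/2}^1|v'|\,dr .
\end{equation}

It remains to bound the last integral. Since $n\ge2$, we have
$r\le(2/\e)^{n-2}r^{n-1}=Kn\dep\,r^{n-1}$ for $r\ge\e/2$. Thus, by \eqref{energy},
\begin{equation}\label{young}
  \int_{\e/2}^1|v'|\,dr\le\int_{\e/2}^1\Bigl(r\,v'^2+\frac1r\Bigr)dr
  \le KI+|\log\e|+\log2 .
\end{equation}
Combining \eqref{osc} and \eqref{young}, and using $1+\log I\le I$ and
$\log8\le3\le3I$, we obtain
\[
  1+(n-1)|\log\e|\le KI+1+\log I+\log8\le(K+4)I .
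\]
This implies \eqref{main}, because $n-1\ge n/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The right-hand side of \eqref{main} tends to infinity as $\e\to0$.
\end{proof}

\section{Concluding remarks}

The proof is now complete, and we add three remarks.

The first concerns the dimension. Formulas \eqref{energy}--\eqref{osc} hold for
every $n\ge1$. Applying the Cauchy--Schwarz inequality in place of \eqref{young},
we find
\[
  n|\log\e|\le\log(4I)+\sqrt{IJ_\e/n},\qquad
  J_\e:=\frac1{\dep}\int_{\e/2}^1\frac{dr}{r^{n-1}} .
\]
For $n=1$, $J_\e$ is of order $1/\e$ and the inequality forces no growth of $I$,
in agreement with \cite{BHL}. For $n=2$, $J_\e$ is of order $|\log\e|$, which gives
the rate in \eqref{main}. For $n\ge3$ we have $J_\e/n\le K/(n-2)$. Since
$\log(4I)\le2\sqrt I$, it follows that
\[
  I\ge\Bigl(2+\sqrt{K/(n-2)}\Bigr)^{-2}n^2\,|\log\e|^2\qquad(n\ge3).
\]
This improves the rate in \eqref{main}; we do not claim that it is optimal.

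The second remark is that spherical means can replace radial symmetry.

\begin{proposition}\label{prop3}
Estimate \eqref{main} holds, with the constants $c_1,c_2$ chosen above, on every
smooth bounded domain $\Omega\supset B^n_1$ with $n\ge2$.
\end{proposition}

\begin{proof}
Write $u=\uep$. As before, $I\ge1$ by \eqref{lou}. Testing \eqref{eq} with
$(u-\e^{-n})^+$ gives $\int_\Omega u(u-\mep)(u-\e^{-n})^+\le0$, and hence
$u\le\e^{-n}$. By the concavity of $t\mapsto\log(1+t)$ on $[0,\e^{-n}]$,
\[
  n|\log\e|\,\e^nu\le\log(1+\e^{-n})\,\e^nu\le\log(1+u)\le u .
\]
For $0<r\le1$, let $w(r)$ be the mean of $\log(1+u)$ over the sphere $|x|=r$. By
\eqref{large}, which still holds, the mean of $u$ is at least $1/(2\e^n)$ on some
sphere of radius $a\in[\e/2,\e]$. It is at most $2I$ on some sphere of radius
$b\in[1/2,1]$. Thus $w(a)\ge\frac n2|\log\e|$ and $w(b)\le2I$.

Moreover, $w'(r)^2$ does not exceed the mean of $|\nabla\log u|^2$ over $|x|=r$.
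So \eqref{lou} gives $n\dep\int_0^1w'^2r^{n-1}\,dr\le I$. Arguing as in
\eqref{young}, we get
\[
  \frac n2|\log\e|-2I\le\int_{\e/2}^1\Bigl(r\,w'^2+\frac1{4r}\Bigr)dr
  \le KI+\frac{|\log\e|+\log2}{4}.
\]
Hence $1+\frac{2n-1}4|\log\e|\le(K+4)I$. Since
$\frac{2n-1}4\ge\frac{3n}8\ge\frac ne$, this proves \eqref{main}.
\end{proof}

A translation and a dilation make any domain contain $B^n_1$. They multiply $d$ by
a constant and leave the ratio unchanged. Proposition \ref{prop3} therefore also
reproves the theorem of Heo and Kim \cite{HK} that the supremum is infinite on
every smooth bounded domain of dimension $n\ge2$.

Finally, we have not tried to optimize $c_1$ and $c_2$. Our argument estimates the
total population directly, so it does not produce the pointwise lower bound on
$\uep$ that the sub-solution of \cite{IK} gives as a by-product.

\end{document}
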